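\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Homaloidal rational and multivalued functions in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the products of complex powers of ternary forms whose polar map is birational. In nonzero degree there are five families, which give de Jonqui\`eres transformations, and three sporadic functions, which give quartic transformations. In particular, we determine all homogeneous rational functions in three variables whose multiplicative Legendre transform is rational. This settles the homogeneous three-variable case of a question of Etingof, Kazhdan and Polishchuk, and extends Dolgachev's classification of homaloidal plane curves to arbitrary exponents.
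\end{abstract}

\maketitle

\section{Introduction}

A homogeneous function is called \emph{homaloidal} if its partial derivatives define a Cremona transformation. Such functions arise in the theory of prehomogeneous vector spaces and in the work of Etingof, Kazhdan and Polishchuk on elementary Fourier transforms. In \cite[\S3]{EKP} these authors ask which rational functions have a birational gradient. They relate the homogeneous case to homaloidal rational functions, which they characterize by the rationality of the multiplicative Legendre transform. Rational functions are the natural setting here, since the transform of a homaloidal polynomial need not be a polynomial \cite[Example 5]{Dol}.

Most of the subsequent literature concerns polynomials (see e.g.\ \cite{CRS,FM,Huh}). Dolgachev proved that a reduced homaloidal plane curve is a smooth conic, a triangle, or a conic with a tangent line \cite[Theorem 4]{Dol}. Dimca and Papadima showed that the multiplicities of the factors do not affect the topological degree of the polar map \cite{DP}. Fassarella and Pereira extended this to multivalued functions $\prod F_i^{\lambda_i}$ whose exponents lie in an open half-plane bounded by a line through the origin \cite{FP}. These results do not cover a rational function with a pole. Its exponents can cancel at singular points, and the topological degree can then drop. To our knowledge, no classification was available in this situation, even in three variables.

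\medskip

Our main result (Theorem~\ref{main}) is the classification in three variables with no restriction on the exponents. In nonzero degree there are five explicit families, some of which involve curves of arbitrarily large degree. Apart from them, up to powers and linear changes of variables, there are exactly three homaloidal functions:
\[
\frac{(xy+yz+zx)^2}{xyz},\qquad
\frac{xyz}{x^2+y^2+z^2-2xy-2yz-2zx},\qquad
\frac{(x+z)^2(xz-y^2)}{xz}.
\]
These are the only ones whose polar map is not a de Jonqui\`eres transformation (Corollary~\ref{dJ}). Checking that the listed functions are homaloidal is elementary, and we claim no novelty for the simplest of them, such as the line arrangements. The content of the theorem is that the list is complete. The case of degree zero reduces to standard facts on foliations, and we include it for completeness (Proposition~\ref{zero}).

\medskip

The proof begins with the observation that a limit of projective translates of a homaloidal function has polar degree at most one. The limits that we use are those that appear in the work of Aluffi and Faber on translates of plane curves \cite{AF}. Together with the Legendre duality of \cite{EKP}, they determine the possible Newton polygons at every point (Propositions~\ref{edges} and~\ref{chains}). Most of these polygons force a point of very high multiplicity, on the curve itself or on that of the Legendre transform, and then $f$ can be computed directly (Proposition~\ref{high}). The remaining configurations are treated in Section~\ref{sporadic} with B\'ezout's theorem and the Hodge index theorem.

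\section{Polar maps of power products}

In this section we state the classification and check that the functions in it are homaloidal. We work over $\CC$.

\subsection{Preliminaries on polar maps}

\begin{notation}
A \emph{power product} is an expression $f=\prod F_i^{\lambda_i}$, where the $F_i$ are finitely many non-proportional irreducible forms of degrees $d_i$, and $\lambda_i\in\CC^*$. We ignore constant factors, so an identity between power products means an identity between their logarithmic differentials. We set
\[
\deg f=\sum\lambda_id_i,\qquad F=\prod F_i,\qquad d=\sum d_i,\qquad C=V(F),
\]
and we call $\lambda_i$ the \emph{exponent} of $C_i=V(F_i)$ and of each of its branches. The \emph{polar map} $\varphi_f$ is the rational map to the dual projective space defined by $\xi=\nabla\log f$. Its topological degree is denoted by $\pol(f)$, with $\pol(f)=0$ if it is not dominant. We call $f$ \emph{homaloidal} if $\pol(f)=1$.
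\end{notation}

Euler's formula reads $\langle\mathbf x,\xi\rangle=\deg f$. Raising $f$ to a nonzero complex power does not change $\varphi_f$, so we may always assume that $\deg f$ is $0$ or $1$.

We shall use the following standard fact several times. If a birational map of smooth surfaces does not contract an irreducible curve, then it is a local isomorphism at the general point of that curve, and maps the curve birationally onto its image.

\begin{lemma}\label{binary}
If $\deg f\neq0$, the components of $F\,\nabla\log f$ are forms of degree $d-1$ with no common factor. In particular, a binary power product of nonzero degree with $s$ distinct linear factors has polar degree $s-1$.
\end{lemma}
\begin{proof}
By Euler's formula, a common irreducible factor is some $F_i$. But modulo $F_i$ the vector $F\,\nabla\log f$ equals $\lambda_i(F/F_i)\nabla F_i\ne0$.
\end{proof}

The next lemma is the multiplicative Legendre transform of \cite[\S3.3]{EKP}, written for power products.

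\begin{lemma}\label{legendre}
Let $f$ be homaloidal of degree $1$. There is a homaloidal power product $f_*$ of degree $1$ such that $\varphi_{f_*}=\varphi_f^{-1}$, $f_{**}=f$, and
\begin{equation}\label{product}
f(\mathbf x)\,f_*(\xi)=\langle\mathbf x,\xi\rangle\qquad\text{whenever }[\xi]=\varphi_f([\mathbf x]).
\end{equation}
\end{lemma}
\begin{proof}
The map $\nabla\log f$ between vector spaces is homogeneous of degree $-1$ and induces a birational map of projective spaces. So it has a rational inverse $\mathbf x(\xi)$. Then $f_*(\xi)=1/f(\mathbf x(\xi))$ is a power product of degree $1$. Since $\langle\mathbf x(\xi),\xi\rangle=1$, we have $d\log f_*=-\langle d\mathbf x,\xi\rangle=\langle\mathbf x,d\xi\rangle$. Formula \eqref{product} follows by homogeneity.
\end{proof}

\begin{lemma}\label{limit}
Let $f$ be homaloidal, let $f_0$ be a power product, and let $A_t\in \mathrm{GL}_3(\CC)$ for small $t>0$. Suppose that $\nabla\log(f\circ A_t)$ converges to $\nabla\log f_0$ as $t\to0$, locally uniformly on a nonempty Zariski open set. Then $\pol(f_0)\le1$.
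\end{lemma}
\begin{proof}
Otherwise there are two disjoint closed balls in that open set, on neighborhoods of which $\varphi_{f_0}$ is biholomorphic, and whose centers have the same image. For small $t$, the images of these balls under $\varphi_{f\circ A_t}$ have an open set in common. This is impossible for a birational map.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
A power product $f$ of degree $1$ in three variables is homaloidal if and only if, after a linear change of variables, it appears in the list below. Here $G=L_1^\lambda L_2^{1-\lambda}$, where $L_1,L_2$ are independent binary linear forms and $\lambda\in\CC\setminus\{0,1\}$.
\begin{itemize}
\item[(1)] $x^\alpha y^\beta z^\gamma$, with $\alpha+\beta+\gamma=1$ and $\alpha\beta\gamma\ne0$.
\item[(2)] $x\,g(y,z)$, with $g$ a nonconstant binary power product of degree $0$.
\item[(3)] $G(x,\,y^mz^{1-m})$, with $m\ge2$ an integer.
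\item[(4)] $(x^2-y^kz^{2-k})^{1/2}$, with $k\ge3$ odd.
\item[(5)] $G(z,\,x+y^2/z)$.
\item[(S1)] $(xy+yz+zx)^2/(xyz)$.
\item[(S2)] $xyz/(x^2+y^2+z^2-2xy-2yz-2zx)$.
\item[(S3)] $(x+z)\bigl(1-y^2/(xz)\bigr)^{1/2}$.
\end{itemize}
\end{theorem}

Thus a homogeneous rational function of degree $D\neq0$ in three variables is homaloidal exactly when it is the $D$-th power of a function in the list. Keeping only the functions with positive exponents, we recover Dolgachev's three curves from (1) and (5).

The completeness of the list is proved in Sections~\ref{local}--\ref{sporadic}. Here we prove the easy implication.

Let $u$ be a Laurent monomial of degree $0$ with coprime exponents. Suppose that $f$ is a monomial times powers of binomials $1-cu$, and that no partial derivative of $f$ is zero. Then $u(\nabla\log f)$ is a rational function $u^*(u)$. We have $\varphi_f(tp)=t^{-1}\varphi_f(p)$ for $t$ in the one-dimensional torus $\{u=1\}$, whose general orbits are the fibers of $u$. Hence
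\begin{equation}\label{torus}
\pol(f)=\deg u^*.
\end{equation}

\begin{lemma}\label{models}
Let $G$ be any binary power product of degree $1$, with $s$ distinct factors.
\begin{itemize}
\item[(i)] Let $h=y^mz^{1-m}$, where $m\in\mathbb Q\setminus\{0,1\}$ has denominator $a$. Suppose that $G(x,\zeta h)=G(x,h)$ whenever $\zeta^a=1$, so that $f=G(x,h)$ is a power product. Then $\pol(f)=s-1$. If $s=2$, then $f_*=G_*(\xi_1,c\,\xi_2^m\xi_3^{1-m})$ for some $c\ne0$.
\item[(ii)] If $f=G(z,x+y^2/z)$, then $\pol(f)=s-1$. If $s=2$, then $f_*=G_*(\xi_3+\xi_2^2/(4\xi_1),\,\xi_1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g_1,g_2$ be the partial derivatives of $\log G$. If one of them is zero, then $s=1$ and $\varphi_f$ is not dominant. Assume that neither is zero.

In (i) we have $\xi_1=g_1$ and $\xi_2^m\xi_3^{1-m}=g_2/c$ for a constant $c$. By Lemma~\ref{binary}, $g_1/g_2$ is a rational function of $x/h$ of degree $s-1$. Apply \eqref{torus} with $u=(x/h)^a$.

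In (ii) we have $\xi=(g_2,\,2vg_2,\,g_1-v^2g_2)$ with $v=y/z$. So $\varphi_f$ is birationally equivalent to the product of $\varphi_G$ with the identity in $v$.

In both cases the formula for $f_*$ follows from $1/G=G_*(g_1,g_2)$.
\end{proof}

\begin{proposition}\label{easy}
All the functions in Theorem~\ref{main} are homaloidal. Up to linear changes of variables, $f\mapsto f_*$ preserves each of the families \textup{(1)--(5)} and interchanges \textup{(S1)} and \textup{(S2)}.
\end{proposition}
\begin{proof}
Family (1) is clear, and (3), (4), (5) are covered by Lemma~\ref{models}. In (2) we have $\xi_1=1/x$ and $(y:z)=(\xi_3:-\xi_2)$. So $\varphi_f$ is birational and $f_*=\xi_1/g(\xi_3,-\xi_2)$.

For (S1), put $Q=xy+yz+zx$, $a=Q-2yz$, $b=Q-2zx$ and $c=Q-2xy$. Then
\[
2xyz\,Q\,\xi=(ab+ac,\ ab+bc,\ ac+bc).
\]
So $\varphi_f$ is a composition of linear maps and two standard quadratic transformations. Moreover $\xi_1\xi_2\xi_3=abc/(xyzQ^3)$ and $\sum\xi_i^2-2\sum_{i<j}\xi_i\xi_j=-abc/((xyz)^2Q)$. The quotient of these expressions is $-1/f$, so $f_*$ is (S2).

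For (S3), use the birational coordinates $U=y/x-y/z$ and $W=y/x+y/z$. A direct computation gives
\[
-2\,\frac{\xi_1-\xi_3}{\xi_2}=U,\qquad -2\,\frac{\xi_1+\xi_3}{\xi_2}=\frac{U^2+4}{W},
\]
which is birational.
\end{proof}

\subsection{Degree zero and de Jonqui\`eres transformations}

In degree zero the polar map is the Gauss map of a logarithmic foliation, as in \cite{FP}.

\begin{proposition}\label{zero}
A power product of degree $0$ in three variables is homaloidal if and only if, after a linear change of variables, it is one of
\[
x^\alpha y^\beta z^\gamma,\qquad g(y^b,\,x^az^{b-a}),\qquad g(xz+y^2,\,z^2).
\]
Here $\alpha+\beta+\gamma=0$, $\alpha\beta\gamma\neq0$, the integers $0<a<b$ are coprime, and $g$ is a nonconstant binary power product of degree $0$.
\end{proposition}
\begin{proof}
The map $\varphi_f$ sends a point to the tangent line of the foliation defined by $\omega=d\log f$. So $\pol(f)$ is the number of tangencies with a general line, which is the degree of the foliation. The foliations of degree one are those given by a global vector field with finitely many zeros. The listed functions define such foliations.

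Conversely, let $H\subset\mathrm{PGL}_3$ be the Zariski closure of the flow of such a field. It preserves the components of $C$. If $\dim H=2$, then by the Jordan normal form $H$ is either a maximal torus or a group with only two invariant curves, both lines. The first case gives a monomial, and in the second $\varphi_f$ is not dominant. If $\dim H=1$, the field of invariants of $H$ is generated by $u=y^b/(x^az^{b-a})$ or by $u=(xz+y^2)/z^2$. Since $\omega$ is closed and proportional to $du$, it equals $r(u)\,du$ with $r$ rational. This form has only simple poles because $\omega$ is logarithmic, and the result follows.
\end{proof}

Recall that a \emph{de Jonqui\`eres transformation} is a plane Cremona transformation that sends a pencil of lines to a pencil of lines.

\begin{corollary}\label{dJ}
The polar map of a homaloidal power product in three variables is a de Jonqui\`eres transformation, except for the powers of \textup{(S1)}, \textup{(S2)} and \textup{(S3)}.
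\end{corollary}
\begin{proof}
In degree zero the map is quadratic. In (1)--(5), the formulas above show that the pencil $y/z=\text{const}$ is sent to a pencil of lines.

In the three sporadic cases $d=5$, so the map is quartic by Lemma~\ref{binary}. A quartic de Jonqui\`eres transformation has a base point of multiplicity $3$. Since $F$ belongs to the base ideal, this would be a triple point of $C$. But at the triple points, which are ordinary, $F\,\nabla\log f$ vanishes to order exactly $2$.
\end{proof}

\section{The local structure of a homaloidal power product}\label{local}

In this section we determine the Newton polygons of a homaloidal power product. The main results are Propositions~\ref{edges} and~\ref{chains}.

\begin{notation}
From now on $f$ is homaloidal of degree $1$ in three variables, and $C_*$ is the curve of $f_*$. A point $q$ and a line $\ell$ define a line $q^\vee$ and a point $\ell^\vee$ of the dual plane. Let $\mu_q$ be the multiplicity of $C$ at $q$. Let $\lambda_\ell$ be the exponent of $\ell$, with $\lambda_\ell=0$ if $\ell\not\subset C$.

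For $q\in\ell$, let $\beta(q,\ell)$ be the sum of the products (exponent)$\,\times\,$(multiplicity) over the branches of $C$ at $q$ whose tangent line is $\ell$. The tangent lines of $C$ at $q$ are the \emph{directions} at $q$, and $\beta(q,\ell)$ is the \emph{weight} of the direction $\ell$. We also set
\[
N_q=\sum_{\ell\ni q}\beta(q,\ell),\qquad \alpha(q,\ell)=\sum_{C_i\ne\ell}\lambda_i\,(C_i\cdot\ell)_q .
\]
\end{notation}

B\'ezout's theorem gives
\begin{equation}\label{bezout}
\sum_{q\in\ell}\alpha(q,\ell)=1-\lambda_\ell .
\end{equation}

\subsection{Points, lines and Puiseux roots}

\begin{lemma}\label{pointline}
The following statements hold.
\begin{itemize}
\item[(i)] Suppose that $r\ge2$ directions at $q$ have nonzero weight. Then $r=2$ or $N_q=0$, and the exponent of $q^\vee$ in $f_*$ is $1-N_q$.
\item[(ii)] If $\lambda_\ell\ne0,1$, then $\alpha(q,\ell)\ne0$ for at most two points $q\in\ell$.
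\end{itemize}
\end{lemma}
\begin{proof}
(i) Take $q=(0:0:1)$ and $z=1$. Let $g(x,y)$ be the product of the equations of the directions, raised to their weights. Along the exceptional curve $E$ over $q$, the vector $(\xi_1,\xi_2)$ has a simple pole with leading term $\nabla\log g$, while $\xi_3=1-x\xi_1-y\xi_2$ is regular. So $E$ is mapped to $q^\vee$ by $\varphi_g$. This map has degree $r-1$ if $N_q\ne0$, and it is $(x:y)\mapsto(-y:x)$ if $N_q=0$. It is nonconstant, so it has degree $1$, and $E$ and $q^\vee$ define the same valuation. Comparing orders along $E$ in \eqref{product}, with the representatives $(x,y,1)$ and $x\xi$, gives the exponent of $q^\vee$.

(ii) Take $\ell=\{y=0\}$. The limit of $f(x,ty,z)$ is $y^{\lambda_\ell}g(x,z)$, where $g$ has degree $1-\lambda_\ell\neq0$ and exponents $\alpha(q,\ell)$. Its polar degree is that of $g$. Apply Lemmas~\ref{binary} and~\ref{limit}.
\end{proof}

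Now fix a flag $q\in\ell$, and coordinates with $q=(0:0:1)$ and $\ell=\{y=0\}$. A \emph{root} is a Puiseux series $\psi(x)$ with $F(x,\psi(x),1)=0$. Its exponent is that of the component containing it. Thus $f(x,y,1)$ is a function of $x$ times $\prod_\psi(y-\psi)^{\lambda_\psi}$. The roots of finite order $\sigma>1$ come from the nonlinear branches tangent to $\ell$ at $q$.

\begin{lemma}\label{twins}
If two distinct roots of order $\sigma>1$ have the same leading term, then their exponents add up to $1$, and no third root has that leading term.
\end{lemma}

We call two such roots \emph{twins}.

\begin{proof}
Let $\psi$ be a root of order $\sigma$, and let $\kappa>\sigma$ be rational. Call
\[
B=\{\chi \text{ a root}:\ \ord(\chi-\psi)\ge\kappa\}
\]
a \emph{ball}, and let $c_\chi$ be the coefficient of $x^\kappa$ in $\chi-\psi$. For small $t>0$, choose $\varepsilon$ with $\varepsilon^2\psi''(t)=2t^\kappa$, so that $\varepsilon/t\to0$. Make the affine substitution
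\[
x=t+\varepsilon X,\qquad y=\psi(t)+\varepsilon\psi'(t)X+t^\kappa Y .
\]
For $\chi\in B$ we get $t^{-\kappa}(y-\chi(x))\to Y-X^2-c_\chi$. Every other factor of $f$, divided by its value at $X=Y=0$, tends to $1$. The convergence is locally uniform. So the limit of $f$ is $G(Z,\,Y-X^2/Z)$, where
\[
G(Z,h)=Z\prod_{\chi\in B}(h/Z-c_\chi)^{\lambda_\chi}.
\]
By Lemmas~\ref{limit} and~\ref{models}(ii), $G$ has at most two distinct factors.

For a ball with at least two elements, choose $\kappa$ as large as possible. The values $c_\chi$ then split $B$ into at least two smaller balls. Suppose that each of these has a nonzero sum of exponents. The bound on $G$ shows that there are exactly two of them, and that the two sums add up to $1$.

In particular, a ball with two elements has sum $1$. Suppose that some ball has at least three elements, and take a minimal one. Its parts have one or two elements, so they have nonzero sums. Hence there are two parts and their sums add up to $1$. One part has two elements and sum $1$, so the other has sum $0$, a contradiction. Since the roots with a given leading term form a ball, the lemma follows.
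\end{proof}

Write a line as $y=px-w$, that is, $(\xi_1:\xi_2:\xi_3)=(-p:1:w)$. Then $(p,w)$ are affine coordinates adapted to the dual flag $\ell^\vee\in q^\vee$. A root $\psi$ of order $\sigma>1$ has a Legendre transform $w=\psi^*(p)$, defined by $p=\psi'(x)$ and $w=x\psi'(x)-\psi(x)$. It parametrizes the dual branch and has order $\sigma^*=\sigma/(\sigma-1)$. Let $k_\psi(x)$ be the restriction of $f(x,y,1)/(y-\psi)^{\lambda_\psi}$ to $y=\psi(x)$.

\begin{lemma}\label{dualroot}
Let $\psi$ be a root of order $\sigma>1$ and exponent $\lambda$. Then $\lambda\ne1$, the series $\psi^*$ is a root of $C_*$ with exponent $1-\lambda$, and $k_\psi(x)\,k_{\psi^*}(\psi'(x))$ is constant. In particular, projective duality is a bijection between the nonlinear components of $C$ and those of $C_*$.
\end{lemma}
\begin{proof}
Work near a general point of the branch, and put $s=y-\psi(x)$. Then $\xi_2=\lambda/s+O(1)$ and $\xi_1=-\lambda\psi'/s+O(1)$. So the image $(p,w)$ of $(x,y)$ satisfies
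\[
p=\psi'(x)+O(s),\qquad y-px+w=1/\xi_2=s/\lambda+O(s^2).
\]
The first relation gives $\psi^*(p)=px-\psi(x)+O(s^2)$. Hence
\[
w-\psi^*(p)=(1/\lambda-1)s+O(s^2).
\]
The branch is not contracted, so $\varphi_f$ is a local isomorphism and $\lambda\ne1$. The other assertions follow by comparing leading terms in $s$ in \eqref{product}.
\end{proof}

\subsection{The edges of a Newton polygon}

For a rational number $\sigma>1$, give $x,y,z$ the weights $1,\sigma,0$. Let $\ini_\sigma F_i$ be the part of $F_i$ of lowest weight, and put $\ini_\sigma f=\prod(\ini_\sigma F_i)^{\lambda_i}$. This is a limit as in Lemma~\ref{limit}.

We say that the flag has an \emph{edge of slope} $\sigma$ if some root has order $\sigma$. On each interval free of such slopes, $\ini_\sigma f$ is a fixed monomial. The monomials just below and just above the slope of an edge are its \emph{source} and its \emph{target}. The edges, ordered by increasing slope, form the \emph{chain} of the flag. The target of each edge is the source of the next, and the chain runs
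\begin{equation}\label{ends}
\text{from}\quad x^{N_q-\beta}\,y^{\beta}\,z^{1-N_q}\qquad\text{to}\quad x^{\alpha}\,y^{\lambda_\ell}\,z^{1-\alpha-\lambda_\ell},
\end{equation}
where $\beta=\beta(q,\ell)$ and $\alpha=\alpha(q,\ell)$. The \emph{excess} of an edge is $\sigma-1$ times the number of roots of order $\sigma$. Equivalently, it is the sum, over the branches of the edge, of the intersection number with $\ell$ minus the multiplicity.

\begin{proposition}\label{edges}
After rescaling the variables, every edge appears in the following table, with $\lambda\neq0,1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
\text{type}&\ini_\sigma f&\text{source}&\text{target}\\ \hline
\mathrm{Ya},\ \mathrm{Za}& X^{1-\lambda}(X+h)^\lambda& X& X^{1-\lambda}h^\lambda\\
\mathrm{Yb},\ \mathrm{Zb}& h^{1-\lambda}(X+h)^\lambda& X^\lambda h^{1-\lambda}& h\\
\mathrm{Yc},\ \mathrm{Zc}& (X+h)^\lambda(X+ch)^{1-\lambda},\quad c\ne0& X& h\\
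\mathrm{Q}_1& z^{1-2\lambda}(yz+x^2)^\lambda& y^\lambda z^{1-\lambda}& x^{2\lambda}z^{1-2\lambda}\\
\mathrm{Q}_2& y^{1-2\lambda}(yz+x^2)^\lambda,\quad \lambda\ne\frac12& y^{1-\lambda}z^\lambda& x^{2\lambda}y^{1-2\lambda}
\end{array}
\]
Here
\[
(X,h,\sigma)=\bigl(y,\ x^mz^{1-m},\ m\bigr)\ \text{ in the types }\mathrm Y,\qquad
(X,h,\sigma)=\bigl(z,\ x^my^{1-m},\ \tfrac m{m-1}\bigr)\ \text{ in the types }\mathrm Z.
\]
The number $m>1$ is an integer, except that it may be a half-integer in the third row when $c=-1$ and $\lambda=\frac12$. Twins occur exactly in the third row with $c=1$. Outside the third row the edge consists of one branch, of exponent $\lambda$. The excess is $1$ for $\mathrm{Za}$, $\mathrm{Zb}$, $\mathrm Q_2$, and it is $2$ for $\mathrm{Zc}$.
\end{proposition}
\begin{proof}
Write $\sigma=b/a$ in lowest terms, and put $(x_1,x_2,x_3)=(x,y,z)$, $(w_1,w_2,w_3)=(b,-a,a-b)$ and $u=\prod x_i^{w_i}$. Then
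\[
f_0=\ini_\sigma f=\prod_i x_i^{v_i}\prod_{j=1}^n(1-c_ju)^{\rho_j},\qquad n\ge1,
\]
where $\prod x_i^{v_i}$ is the source and the $c_j$ are distinct and nonzero. Each $\rho_j$ is the sum of the exponents of the roots with a given leading term. By Lemmas~\ref{twins} and~\ref{dualroot}, $\rho_j\ne0$, and $\rho_j=1$ exactly for twins.

Let $\theta(u)=\sum\rho_jc_ju/(c_ju-1)$. It has degree $n$, with $\theta(0)=0$ and $\theta(\infty)=\rho:=\sum\rho_j$. We have
\[
x_i\partial_i\log f_0=L_i(\theta),\qquad\text{where } L_i(\theta)=v_i+w_i\theta .
\]
By \eqref{torus} and Lemma~\ref{limit}, the function $u^*=R(\theta(u))/u$ has degree at most $1$, where $R=\prod L_i^{w_i}$. Since $L_1+L_2+L_3=1$, the $L_i$ are not all proportional.

Suppose first that no two $L_i$ are proportional. Then $R\circ\theta=u\,u^*$ has degree $nb\ge2$. So $n=1$, $b=2$, and $R\circ\theta$ has a zero at $u=0$ and a pole at $u=\infty$. This means that $L_1(0)=0$, and that $L_2(\rho)=0$ or $L_3(\rho)=0$. We obtain $\mathrm Q_1$ or $\mathrm Q_2$ with $\lambda=\rho$. The value $\rho=1$ would make two of the $L_i$ proportional.

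Suppose now that $L_j$ and $L_k$ are proportional, and let $i$ be the third index. Define the monomial $h$ of degree $1$ in $x_j,x_k$ by $u=(x_i/h)^{w_i}$. Then $f_0=G(x_i,h)$, where $G$ is a binary power product of degree $1$ with exactly $n|w_i|$ factors other than $x_i$ and $h$. By Lemma~\ref{models}(i), $G$ has at most two factors in all. If $i=1$, this forces $b=2$ and $f_0=(yz+x^2)^{1/2}$, which is of type $\mathrm Q_1$. If $i=2$ or $i=3$, we get the first three rows, with $X=y$ or $X=z$ respectively. The case where $G$ has a single factor is the third row with $c=1$.

The last assertions follow by counting roots: each index $j$ accounts for $a$ roots, or for $2a$ roots in the case of twins.
\end{proof}

We write $\mathrm{Za}(m)$, $\mathrm{Yb}(m)$, and so on, when the value of $m$ matters. By Lemma~\ref{dualroot}, $\sigma\mapsto\sigma^*$ is an order-reversing bijection between the edges of $f$ at $(q,\ell)$ and the edges of $f_*$ at $(\ell^\vee,q^\vee)$.

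\begin{lemma}\label{dualedge}
For edges without twins, duality preserves $m$ and interchanges
\[
\mathrm{Ya}\leftrightarrow\mathrm{Zb},\qquad \mathrm{Yb}\leftrightarrow\mathrm{Za},\qquad \mathrm{Yc}\leftrightarrow\mathrm{Zc}.
\]
An edge with twins is of type $\mathrm{Zc}$, and so is its dual.
\end{lemma}
\begin{proof}
Write $\sigma=b/a$. The polar maps of $f(t^ax,t^by,z)$ and $f_*(t^{b-a}\xi_1,\xi_2,t^b\xi_3)$ are inverse to each other. If there are no twins, then $\ini_\sigma f$ is homaloidal by Lemma~\ref{models}, and passing to the limit gives $\ini_{\sigma^*}(f_*)=(\ini_\sigma f)_*$. At the dual flag the roles of $x,y,z$ are played by $\xi_1,\xi_3,\xi_2$. The linear factors of $G_*$ form the basis dual to the linear factors of $G$. So the first assertion follows from Lemma~\ref{models}(i).

Now let $\psi_1,\psi_2$ be twins, with exponents $\lambda_1+\lambda_2=1$ and $\ord(\psi_1-\psi_2)=\kappa>\sigma$. Let $N$ be the weighted degree of $\ini_\sigma f=X+h$. It is $\sigma$ in type $\mathrm{Yc}$ and $0$ in type $\mathrm{Zc}$. For every other root $\chi$ we have $\ord(\psi_1-\chi)=\min(\sigma,\ord\chi)$. Hence $\ord k_{\psi_1}=N-\sigma+\lambda_2\kappa$, and by symmetry
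\[
\ord k_{\psi_1}+\ord k_{\psi_2}=2N-2\sigma+\kappa>2N-\sigma .
\]
With compatible choices of fractional powers, $\psi_1^*$ and $\psi_2^*$ have the same leading term. They are distinct by biduality, so they are twins of $C_*$. They satisfy the analogous inequality for orders in $p$, with some $N^*\in\{0,\sigma^*\}$. Since $p=\psi_j'(x)$ has order $\sigma-1$ in $x$, Lemma~\ref{dualroot} gives
\[
0>(2N-\sigma)+(\sigma-1)(2N^*-\sigma^*),\qquad\text{that is,}\qquad N+(\sigma-1)N^*<\sigma .
\]
Therefore $N=N^*=0$.
\end{proof}

\begin{proposition}\label{chains}
The following statements hold.
\begin{itemize}
\item[(i)] A chain with more than one edge is $\mathrm{Za}(m)\,\mathrm{Yb}(k)$, with $\delta:=mk-m-k>0$. The exponents of its two branches are
\begin{equation}\label{pair}
\lambda_{\mathrm Z}=-\frac k\delta<0,\qquad\lambda_{\mathrm Y}=\frac{k(m-1)}\delta>1 .
\end{equation}
\item[(ii)] A direction has weight zero if and only if its chain begins with $\mathrm{Za}$ or $\mathrm{Zc}$. If one direction at $q$ has weight zero, then all of them do.
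\item[(iii)] A line $\ell\subset C$ with $\lambda_\ell\ne1$ meets the rest of $C$ in at most two points, and $\alpha(q,\ell)\ne0$ at each of them.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Every target in the table involves $x$. The only sources that involve $x$ are in the second row, and they involve all three variables. The only targets that involve all three variables are in the first row. So two consecutive edges lie in the first and second rows, in this order, and there is no third edge.

If these edges had the same $X$, they would have the same $h$, and so the same slope. In these rows the slopes of type Z are at most $2$ and those of type Y are at least $2$. Hence the chain is $\mathrm{Za}(m)\,\mathrm{Yb}(k)$ with $(m,k)\ne(2,2)$, and so $\delta>0$. Equating target and source gives $\lambda_{\mathrm Y}=(1-m)\lambda_{\mathrm Z}$ and $m\lambda_{\mathrm Z}=k(1-\lambda_{\mathrm Y})$, which yields \eqref{pair}.

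(ii) A direction with empty chain is a line of $C$ and has weight $\lambda_\ell\neq0$. The only source that does not involve $y$ is $z$. By \eqref{ends}, this proves the first assertion, and shows that $N_q=0$ if some direction $\ell$ has weight zero.

In that case, by Lemma~\ref{dualedge}, the dual chain ends with $\mathrm{Yb}$, $\mathrm{Yc}$ or $\mathrm{Zc}$. By \eqref{ends}, the exponent of $q^\vee$ in $f_*$ is then zero or negative. If some direction at $q$ had nonzero weight, then at least two would, and Lemma~\ref{pointline}(i) would give the exponent $1$.

(iii) By Lemma~\ref{pointline}(ii), it is enough to show that $\alpha(q,\ell)\ne0$ at each point where $\ell$ meets the rest of $C$. If the chain is nonempty, this holds because every target involves $x$. Otherwise $\alpha(q,\ell)=N_q-\lambda_\ell$. If this is zero, then $N_q\ne0$, so all weights at $q$ are nonzero by (ii). The directions other than $\ell$ have total weight zero, so there are at least two of them. This contradicts Lemma~\ref{pointline}(i).
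\end{proof}

A point of $C$ at which all directions have weight zero will be called a \emph{null point}.

\section{Curves with a point of high multiplicity}

In this section we recognize the five families by the presence of a point of high multiplicity. Note that $\mu_q\le d-1$ for all $q$, since $\varphi_f$ is dominant.

\begin{proposition}\label{high}
Suppose that $C$ has a point of multiplicity $d-1$, or a null point of multiplicity $d-2$. Then $f$ belongs to one of the families \textup{(1)--(5)}.
\end{proposition}
\begin{proof}
Let the point be $q=(1:0:0)$, and use the affine coordinates $\eta=(\xi_2/\xi_1,\xi_3/\xi_1)$ in the dual plane. In both cases we shall see that $\varphi_f$ sends the general line $y/z=v$ into a line $\Lambda_v$. Since $\varphi_f$ is birational, a general point lies on $\Lambda_v$ for exactly one $v$. So $v\mapsto\Lambda_v$ is an isomorphism onto a pencil.

Adding a linear form in $y,z$ to $x$ translates the $\eta$-plane. We may therefore assume that the center of the pencil is the origin or lies at infinity. Below, $\nabla$ denotes the gradient with respect to $y,z$.

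\smallskip
\emph{Case $\mu_q=d-1$.} Here $F$ has degree $1$ in $x$, so $f=(x+h)^\lambda g$. The function $h(y,z)$ is rational and homogeneous of degree $1$, possibly zero, and $g(y,z)$ is a power product of degree $1-\lambda$. We have
\[
\eta=\nabla h+\frac{x+h}\lambda\,\nabla\log g .
\]
So $g$ is nonconstant, and $\Lambda_v$ is the line through $\nabla h$ with direction $\nabla\log g$.

Suppose that the center is the origin. Then $\nabla h=s\,\nabla\log g$ for some function $s$, and Euler's formula gives $h=(1-\lambda)s$. If $\lambda=1$, then $h=0$ and $f$ is in (2). If $\lambda\neq1$, then $\varphi_g$ has degree one, so by Lemma~\ref{binary} we may assume that $g$ is a monomial involving both $y$ and $z$. If $h=0$, then $f$ is in (1). Otherwise $g=h^{1-\lambda}$. Then $h$ is a multiple of $y^mz^{1-m}$ for an integer $m\neq0,1$, and $f$ is in (3), after interchanging $y$ and $z$ if necessary.

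Suppose that the center is at infinity. Then $\nabla\log g$ has constant direction, so we may assume that $g=z^{1-\lambda}$. Now $\Lambda_v$ is the line $\xi_2/\xi_1=\partial_yh$, so $\partial_yh(v,1)$ has degree one in $v$. The derivative of a rational function has no simple pole in $\CC$. Hence $h(v,1)$ is a quadratic polynomial, and $f$ is in (5).

\smallskip
\emph{Case of a null point with $\mu_q=d-2$.} Here $F$ has degree $2$ in $x$. The leading coefficients of the $F_i$ with respect to $x$ are their tangent cones at $q$. They cancel in $f$, because $q$ is null. So
\[
f=(x+h_1)^\lambda(x+h_2)^{1-\lambda},\qquad\lambda\neq0,1,
\]
where $h_1\ne h_2$ are homogeneous algebraic functions of $y,z$ of degree $1$. They are either rational, or conjugate with $\lambda=\frac12$. Put $g=h_1-h_2$. Then $g^2$ and $h_1+h_2$ are rational. The point $\eta$ is an affine combination of $\nabla h_1$ and $\nabla h_2$, so $\Lambda_v$ is the line through these two points.

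Suppose that the center is the origin. Then $\nabla h_1=s\nabla g$, and Euler's formula gives $h_1=sg$, so $s$ is constant. Thus $h_1$ and $h_2$ are constant multiples of $g$. As before $\varphi_g$ has degree one, so we may assume that $g=y^mz^{1-m}$, with $2m\in\mathbb Z$, $m\ge\frac12$ and $m\neq1$. If $m$ is an integer, then $f$ is in (3). Otherwise $h_1+h_2=0$ and $\lambda=\frac12$. Then $f$ is in (4) if $m>\frac12$. If $m=\frac12$, it is the square root of a nondegenerate quadratic form, which is in (5).

Suppose that the center is at infinity. Then we may assume that $g=z$, so $h_1$ is rational. As in the first case, $h_1(v,1)$ is a quadratic polynomial, and $f$ is in (5).
\end{proof}

\begin{corollary}\label{reduce}
If $f$ belongs to none of the families \textup{(1)--(5)}, then every nonempty chain of $f$ is $\mathrm Q_1$, $\mathrm{Za}$, $\mathrm{Yb}$ or $\mathrm{Za}\,\mathrm{Yb}$.
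\end{corollary}
\begin{proof}
Suppose that a flag $(q,\ell)$ has an edge of type $\mathrm{Zb}$, $\mathrm{Zc}$ or $\mathrm Q_2$. By Proposition~\ref{chains}(i), this edge is the whole chain. Its target shows that $\lambda_\ell\ne0,1$ and $\alpha(q,\ell)=1-\lambda_\ell$. By \eqref{bezout} and Proposition~\ref{chains}(iii), $\ell$ meets the rest of $C$ only at $q$. Hence $d-1=\mu_q-1+e$, where $e$ is the excess of the edge. So $\mu_q=d-1$ in types $\mathrm{Zb}$ and $\mathrm Q_2$. In type $\mathrm{Zc}$, the point $q$ is null and $\mu_q=d-2$. Both conclusions contradict Proposition~\ref{high}.

By Proposition~\ref{easy}, the same argument applies to $f_*$. Lemma~\ref{dualedge} then excludes the types $\mathrm{Ya}$ and $\mathrm{Yc}$ for $f$.
\end{proof}

\section{The sporadic functions}\label{sporadic}

In this section we complete the proof of Theorem~\ref{main}.

\begin{notation}
We assume that $f$ belongs to none of the families (1)--(5). The same then holds for $f_*$, so every statement below also applies to $f_*$.

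The branch of an edge $\mathrm{Yb}(m)$ is called a \emph{Y-branch}. It is smooth and has contact $m$ with its tangent. The branch of an edge $\mathrm{Za}(m)$ is called a \emph{Z-branch}. It has multiplicity $m-1$ and contact $m$ with its tangent. A line of $C$ is \emph{special} if its exponent is not $1$.
\end{notation}

We shall use Pl\"ucker's formula in the following form (see \cite[Chapter 2, \S4]{GH}). Let an irreducible plane curve have degree $e\ge2$ and geometric genus $g$. For each branch, let $a$ be its multiplicity and $b$ its contact with the tangent. Then
\begin{equation}\label{plucker}
\sum(a+b-3)=3e+6g-6 .
\end{equation}

\subsection{Singular points and exponents}

\begin{lemma}\label{sing}
No smooth point of $C$ is a flex of a nonlinear component. Every singular point $q$ of $C$ is of one of the following kinds.
\begin{itemize}
\item[(i)] A null point. Each direction has chain $\mathrm{Za}(m)$ or $\mathrm{Za}\,\mathrm{Yb}$. In the first case the direction is a line of $C$ of exponent $(1-m)\lambda$, where $\lambda$ is the exponent of the Z-branch. In the second case it is not a line of $C$.
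\item[(ii)] An ordinary multiple point whose branches are lines and Y-branches. It is either a node or a \emph{resonant point}, meaning that $\mu_q\ge3$ and $N_q=0$. A Y-branch at $q$ of exponent $\lambda$ and contact $m$ satisfies
\begin{equation}\label{relation}
N_q-\lambda=m(1-\lambda).
\end{equation}
\end{itemize}
Moreover, a special line meets the rest of $C$ in exactly two points, and neither is a node.
\end{lemma}
\begin{proof}
We compare \eqref{ends} with the chains allowed by Corollary~\ref{reduce}. At a smooth point of $C$ on a nonlinear component, the source is $y^\lambda z^{1-\lambda}$ with $\lambda\neq0,1$. So the chain is $\mathrm Q_1$ and the point is not a flex. Statement (i) follows from Proposition~\ref{chains}(ii) and the targets in the table.

Let $q$ be a singular point that is not null. All its weights are nonzero, so its nonempty chains are $\mathrm Q_1$ or $\mathrm{Yb}$. The targets of these do not involve $y$, so each direction carries a single smooth branch. For a chain $\mathrm Q_1$ we would have $N_q=\lambda\ne0$, and the other directions would have total weight zero. There would then be at least three directions, against Lemma~\ref{pointline}(i). The same lemma gives $N_q=0$ when $\mu_q\ge3$. Formula \eqref{relation} compares the exponents of $x$ in the source of $\mathrm{Yb}(m)$.

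A line of $C$ meets the rest of $C$ with multiplicity $\mu_q-1$ at an ordinary point, and $\mu_q$ at a null point. By Proposition~\ref{high}, these numbers are at most $d-3$. Their sum over the line is $d-1$, and a special line has at most two such points. So it has exactly two, and both numbers are at least $2$.
\end{proof}

\begin{lemma}\label{values}
The following statements hold.
\begin{itemize}
\item[(i)] A Y-branch of contact $m$ at an ordinary point either has exponent $m/(m-1)$ and lies at a resonant point, or has $m=2$ and exponent $\frac12$ and forms a node with a line of exponent $1$.
\item[(ii)] The branch of a chain $\mathrm{Za}(m)$ either has exponent $-1/(m-1)$ and a tangent line of exponent $1$, or has $m=2$, exponent $\frac12$ and a tangent line of exponent $-\frac12$.
\item[(iii)] A special line either has exponent $-1$ and joins two resonant points, or has exponent $-\frac12$ and joins a resonant point to a null point.
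\item[(iv)] Every resonant point lies on at least two special lines, and its other branches have exponents at least $1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\lambda$ be the exponent. At a resonant point, \eqref{relation} gives $\lambda=m/(m-1)$. At a node with a line, that line has exponent $1$ by Lemma~\ref{sing}, so $\lambda=1-1/m$. At a node with a Y-branch of contact $m'$, the two relations \eqref{relation} give
\[
\lambda=\frac{m'(m-1)}{mm'-1}\in\bigl(\tfrac12,1\bigr).
\]
Together with \eqref{pair}, this shows that every Y-branch has a real exponent $\ge\frac12$. By Lemmas~\ref{dualroot} and~\ref{dualedge}, every Z-branch has a real exponent $\le\frac12$.

It remains to exclude a nonlinear component $\Gamma$ with exponent $\lambda\in(\frac12,1)$. By the values just found, all singular points of $C$ on $\Gamma$ would be nodes. Every other component meets $\Gamma$, so it would have a positive exponent. Then $1=\sum\lambda_id_i\ge2\lambda>1$, a contradiction.

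(ii) Apply (i) to the dual chain $\mathrm{Yb}(m)$ of $f_*$, and use Lemma~\ref{sing}(i).

(iii) Let $\ell$ be special. At a resonant point we have $\alpha(q,\ell)=-\lambda_\ell$. At a null point, (ii) gives $\lambda_\ell=-\frac12$, and the target of the chain gives $\alpha(q,\ell)=1$. Now apply \eqref{bezout} to the two points of $\ell$.

(iv) The second assertion follows from (i). At a resonant point there are at least three branches, and their exponents add up to zero. Since special lines have exponents $\ge-1$, at least two of the branches are special lines.
\end{proof}

\subsection{The remaining configurations}

\begin{proposition}\label{half}
If some nonlinear component $\Gamma$ has exponent $\frac12$, then $f$ is \textup{(S3)}.
\end{proposition}
\begin{proof}
By Lemma~\ref{values} and \eqref{pair}, a singular point of $C$ on $\Gamma$ is either a node with a line of exponent $1$, or a null point at which the branches of $\Gamma$ are tangent to lines of exponent $-\frac12$. All branches of $\Gamma$ are smooth with contact $2$, so $\Gamma$ is a conic by \eqref{plucker}.

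The two kinds of points contribute $1$ and $-1$, respectively, to the sum $\sum_{C_i\ne\Gamma}\lambda_i\,(C_i\cdot\Gamma)$. This sum is zero because $\deg f=1$. Since $C\ne\Gamma$, there is a null point $q_1\in\Gamma$. The tangent $\ell_1$ to $\Gamma$ at $q_1$ is special, and its second point $q_0$ is resonant.

A special line through $q_0$ can meet $\Gamma$ only at null points, and it contains at most one null point. So it is tangent to $\Gamma$ and has exponent $-\frac12$. By Lemma~\ref{values}(iv) there are exactly two such lines $\ell_1,\ell_2$, with points of contact $q_1,q_2$. The other branches at $q_0$ have total exponent $1$, so they consist of one line $\ell_0$.

Let $C'$ be a further component. It avoids $q_0$, so it meets $\ell_1$ only at $q_1$, where it is not tangent to $\ell_1$. Hence its multiplicity at $q_1$ equals its degree, and it is a line through $q_1$. In particular, $\Gamma$ is the only nonlinear component. The direction $C'$ at $q_1$ then has nonzero weight, which is impossible at a null point.

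Therefore $C=\Gamma\cup\ell_0\cup\ell_1\cup\ell_2$. In suitable coordinates these curves have equations $xz-y^2$, $x+z$, $x$ and $z$.
\end{proof}

\begin{proposition}\label{triangle}
If no nonlinear component has exponent $\frac12$ and $C$ has a resonant point, then $f$ is \textup{(S1)}.
\end{proposition}
\begin{proof}
By Lemma~\ref{values}, every special line has exponent $-1$ and joins two resonant points. Consider the graph whose vertices are the resonant points and whose edges are the special lines. Every vertex has degree at least two. Any two edges have a common vertex, because any two lines meet. So the graph is a triangle.

B\'ezout's theorem on the three sides shows that each vertex has multiplicity $\mu=(d+1)/2$. At each vertex, the branches other than the sides have total exponent $2$. So they are either two lines or one Y-branch of exponent $2$.

If $\mu=4$, then $d=7$ while $C$ contains $3+6$ distinct lines, which is absurd. So $\mu=3$ and $d=5$. The remaining component is a smooth conic of exponent $2$ through the three vertices.
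\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{easy}, it remains to show that $f$ is (S1), (S2) or (S3). Suppose that it is not. By Proposition~\ref{half} and Lemma~\ref{dualroot}, neither $C$ nor $C_*$ has a nonlinear component of exponent $\frac12$. By Propositions~\ref{triangle} and~\ref{easy}, neither has a resonant point.

Lemma~\ref{values}(i) now shows that neither curve has a chain consisting of $\mathrm{Yb}$ alone. By duality, neither has a chain consisting of $\mathrm{Za}$ alone. A line of $C$ would therefore have exponent $1$, and would meet the rest of $C$ only at nodes with other lines of exponent $1$. This contradicts \eqref{bezout}.

So $C$ contains no line, all its singular points are null, and all directions at them have chains $\mathrm{Za}\,\mathrm{Yb}$. There is at least one singular point, since otherwise $C$ would be a conic by \eqref{plucker}. By \eqref{pair}, $C$ is then reducible, and its components are of two kinds. The \emph{positive} ones have exponent $>1$ and have only Y-branches at the singular points of $C$. The \emph{negative} ones have exponent $<0$ and have only Z-branches there. The same holds for $C_*$.

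Let $S$ be the blow-up of $\PP^2$ at the singular points of $C$, and let $H$ be the pullback of a line. The strict transforms $\widetilde C_i$ are smooth, and two of the same kind are disjoint. In each chain $\mathrm{Za}(m)\,\mathrm{Yb}(k)$, the transforms of the two branches meet transversally, because $(m,k)\ne(2,2)$. Since $N_q=0$ at every singular point, we have the numerical equivalence
\begin{equation}\label{class}
\sum\lambda_i\widetilde C_i\equiv H .
\end{equation}
Intersecting \eqref{class} with a positive component gives $\widetilde C_i^{\,2}>0$. By the Hodge index theorem, two curves with positive self-intersection cannot be disjoint. So there is only one positive component. Duality interchanges the two kinds, so there is also only one negative component.

Let $Y,Z\subset S$ be the strict transforms of these two components, and let $a,b$ be their degrees. By \eqref{pair} their exponents determine $m$ and $k$. So all the $n=Y\cdot Z$ chains at singular points have the same $m$ and $k$. The equality $\deg f=1$ reads
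\[
k\bigl((m-1)a-b\bigr)=mk-m-k,
\]
so $k$ divides $m$. The dual chains are $\mathrm{Za}(k)\,\mathrm{Yb}(m)$, so $m$ also divides $k$. Thus $m=k\ge3$, and \eqref{class} becomes
\begin{equation}\label{class2}
(m-1)Y-Z\equiv(m-2)H .
\end{equation}

We have $K_S\cdot Y=n-3a$ and $K_S\cdot Z=n(m-1)-3b$. The left side of \eqref{plucker} is $n(m-2)$ for $Y$ and $n(2m-4)$ for $Z$. The adjunction formula then gives
\[
Y^2=2a+\frac{n(m-5)}3,\qquad Z^2=2b-\frac{n(m+1)}3 .
\]
Intersecting \eqref{class2} with $Y$, $Z$ and $H$, we obtain
\[
3ma=n(6m-m^2-2),\qquad 3mb=n(4m-2),\qquad (m-1)a-b=m-2 .
\]
Eliminating $a$ and $b$ and dividing by $m-2$ yields
\[
n\,(5m-m^2-2)=3m .
\]
For $m\ge5$ the left side is negative. For $m=3$ we get $4n=9$. For $m=4$ we get $n=6$ and $a=3$, but an irreducible cubic cannot have contact $4$ with a line. This contradiction completes the proof.
\end{proof}

\end{document}
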